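\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Symmetry of least action instantons for the decay of de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a positive double-well potential. We study the system
\[
(P)\qquad \Ric_g=d\phi\otimes d\phi+V(\phi)g,\qquad \Delta_g\phi=V'(\phi)
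\]
on closed four-manifolds of arbitrary topology. The Coleman--De Luccia theory of vacuum decay rests on the conjecture that the solutions of least action, other than the vacua, are $O(4)$-symmetric. We prove this when $V$ satisfies an explicit differential inequality, without a thin-wall or weak-gravity approximation. We also prove it for every double well when gravity is sufficiently weak, and whenever there is no Coleman--De Luccia instanton. The main argument attaches to each solution a one-dimensional comparison geometry, built from the maximum of $|\nabla\phi|$ on level sets, and combines it with Gursky's bound for the total $\sigma_2$-curvature.
\end{abstract}

\begin{center}\footnotesize
\textit{Keywords.} Einstein--scalar field equations $\cdot$ Vacuum decay $\cdot$ Maximum principles $\cdot$ Symmetry
\end{center}

\section{Introduction}

This paper is concerned with the Riemannian Einstein--scalar field equations
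\[
(P)\qquad\left\{\begin{aligned}
\Ric_g&=d\phi\otimes d\phi+V(\phi)\,g&&\text{on $M$,}\\
\Delta_g\phi&=V'(\phi)&&\text{on $M$,}
\end{aligned}\right.
\]
where $(M,g)$ is a closed connected four-manifold and $8\pi G=1$. The action of a solution is
\[
S=\int_M\Bigl(-\tfrac12R_g+\tfrac12|\nabla\phi|^2+V(\phi)\Bigr)=-\int_MV(\phi).
\]
According to Coleman and De Luccia \cite{CDL}, the decay rate of a metastable de Sitter vacuum is governed by the solution of least action which crosses the potential barrier. They assumed that this solution is $O(4)$-symmetric. The assumption has been standard since, but it has remained unproved, see e.g. \cite{BK,E,MW,OSY}. We consider potentials of the following kind.
\begin{enumerate}
\item[$(V1)$] $V$ is smooth and positive on $I=[t_-,t_+]$, and $V'(t_\pm)=0$. There is $t_0\in(t_-,t_+)$ such that $V'>0$ on $(t_-,t_0)$ and $V'<0$ on $(t_0,t_+)$.
\end{enumerate}
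An \emph{instanton} is a smooth solution of $(P)$ with $\phi(M)\subset I$ and $\phi\not\equiv t_\pm$. For a double well on $\R$, such as a quartic one, the inclusion $\phi(M)\subset I$ follows from the maximum principle. We call an instanton \emph{standard} if, up to isometry, it is\\[0.1cm]
$\bullet$ the \emph{Hawking--Moss instanton} \cite{HM}: $\phi\equiv t_0$ on a round sphere, with $S=-24\pi^2/V(t_0)$; or\\[0.1cm]
$\bullet$ a \emph{Coleman--De Luccia instanton}: $M=S^4$, $g=ds^2+a(s)^2g_{S^3}$ and $\phi=\varphi(s)$ for $0\le s\le L$, with $\dot\varphi>0$ on $(0,L)$.\\[0.1cm]
Let $S_*$ be the least action of a standard instanton, which exists by Proposition~\ref{var}, and put $\Lambda:=-24\pi^2/S_*$. The conjecture is the statement
\[
(C)\qquad\text{every instanton satisfies $S\ge S_*$, and equality holds only for standard ones.}
\]
The assumption for our main result is
\begin{enumerate}
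\item[$(V2)$] $\displaystyle V'^2+2(\Lambda-V)\Bigl(V''-\frac{V'^2}{V}\Bigr)\ge0$ on $I$.
\end{enumerate}

\begin{theorem}\label{main}
If $(V1)$ and $(V2)$ hold, then $(C)$ is true. Thus every instanton of least action is an $O(4)$-symmetric four-sphere on which $\phi$ is constant or strictly monotone from pole to pole.
\end{theorem}

\begin{remark}\label{rem}
The number $\Lambda$ is determined by ordinary differential equations, and it need not be known exactly. The left hand side of $(V2)$ is affine in $\Lambda$, and with $V_f:=\max\{V(t_-),V(t_+)\}$ we shall see that
\begin{equation}\label{Lbound}
V_f\le\Lambda\le V(t_0),\qquad 1-\frac{V_f}{\Lambda}\le\frac14\int_I\sqrt{6(V-V_f)^+/V_f}\,dt.
\end{equation}
For a quartic double well, $(V2)$ holds whenever $\Lambda\le\frac32\min V$ and $\Lambda\le V$ at both inflection points (see Section~\ref{proof}). By \eqref{Lbound}, this includes arbitrarily high barriers if they are narrow enough.
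\end{remark}

Theorem~\ref{main} applies to the following explicit families. In the first two the width $f$ is arbitrary, so the field range may be Planckian. In the third, the difference of the vacuum energies may exceed the height of the barrier.

\begin{cor}\label{examples}
Let $V_0,b,f>0$. Then $(C)$ holds for
\begin{enumerate}
\item[(i)] $V(t)=V_0+b\cos^2(t/f)$ on $[-\frac{\pi f}2,\frac{\pi f}2]$, if $b\le V_0$;
\item[(ii)] $V(t)=V_0+b(1-t^2/f^2)^2$ on $[-f,f]$, if $b\le\frac35V_0$;
\item[(iii)] $V(t)=V_0+b\,Q(t/f)$ on $[-f,f]$, where $Q(x)=(1-x^2)^2+\frac{4\tau}3(x+1)^2(x-2)$, if $0\le\tau\le\frac14$, $b\le\frac1{10}V_0$ and $f^2\le b/(7V_0)$.
\end{enumerate}
\end{cor}

Without gravity, the symmetry of least action solutions was proved by Coleman, Glaser and Martin \cite{CGM}. Extensions to several fields and to seeded decay are given in \cite{Blum,JM}. With gravity, the available evidence consists mainly of comparisons with particular competitors. Balek and Demetrian \cite{BD} compared $O(4)$-symmetric solutions with each other. Solutions with $O(3)\times O(2)$ symmetry were examined by Garriga and Megevand \cite{GM} for thin walls, and numerically by Masoumi and Weinberg \cite{MW}. Oshita, Shoji and Yamaguchi \cite{OSY} treated large thin-wall bubbles in anti-de Sitter space, assuming the AdS/CFT correspondence. We know of no earlier result which compares $S_*$ with the actions of all instantons.

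Note that $(P)$ does have nonstandard solutions. One may take $\phi\equiv t_0$ on any suitably scaled positive Einstein manifold, and there are oscillating solutions on $S^4$, see \cite{HW}. So the condition on the action cannot be dropped.

One would like to remove $(V2)$. We can do so in two situations. In the first, $\eps$ plays the role of $8\pi G$, while the potential of the field and the Hubble rate are kept fixed.

\begin{theorem}\label{weak}
Let $v$ satisfy $(V1)$, except that it need not be positive, and let $V_0>0$. Then $(C)$ holds for $V(t)=V_0+\eps v(t/\sqrt\eps)$ on $\sqrt\eps\,I$, for all sufficiently small $\eps>0$.
\end{theorem}

\begin{theorem}\label{none}
Assume $(V1)$. If some closed four-manifold carries an instanton with nonconstant $\phi$, then a Coleman--De Luccia instanton exists. Consequently, if there is no Coleman--De Luccia instanton, then $(C)$ holds and the Hawking--Moss instanton is the only one of least action.
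\end{theorem}

We do not prove $(C)$ for all potentials satisfying $(V1)$. Outside the three theorems it remains open, and potentials with a nonpositive minimum are not treated here.

Since the metric is an unknown, there are no reflections or rearrangements to start from. Instead we maximize $|\nabla\phi|$ over each level set of $\phi$. This produces a one-dimensional geometry which solves the field equation and satisfies the Raychaudhuri equation as an inequality. Gradient comparisons with one-dimensional models go back to Modica \cite{Mo}, Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ}, and Beig and Simon \cite{BS} used them for static stars. We then need two further tools. One is an inequality of Gursky \cite{G}. The other is the tunneling potential functional of Espinosa \cite{E}. Its minimality in the presence of gravity is stated as an expectation in \cite{E}, and we prove it under $(V1)$.

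Section~\ref{prel} contains these two tools. In Section~\ref{oned} we construct the comparison geometry and derive an integral inequality for it. Theorem~\ref{main} and Corollary~\ref{examples} are proved in Section~\ref{proof}, and Theorems~\ref{weak} and~\ref{none} in Section~\ref{variants}.

\section{Preliminaries}\label{prel}

From now on $(V1)$ is assumed. For an instanton we write $W=|\nabla\phi|^2$, $\alpha=\min\phi$ and $\beta=\max\phi$. If $\phi$ is constant, then $\phi\equiv t_0$ and $g$ is Einstein. Bishop's volume theorem then gives $S\ge-24\pi^2/V(t_0)\ge S_*$, and the first inequality is strict unless $g$ is the round metric on $S^4$. So only nonconstant $\phi$ have to be considered in $(C)$. For these, the strong maximum principle and the identity $\int_MV'(\phi)=0$ give
\[
t_-<\alpha<t_0<\beta<t_+.
\]

\begin{lemma}\label{gursky}
Every instanton satisfies $\int_M(V-\frac12W)(V+W)\le24\pi^2$.
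\end{lemma}

\begin{proof}
By \cite[Theorem B]{G}, a closed four-manifold with positive scalar curvature $R$ and traceless Ricci tensor $Z$ satisfies $\int_M(R^2-12|Z|^2)\le384\pi^2$. Here $R=W+4V>0$ and $|Z|^2=\frac34W^2$, so the integrand equals $16(V-\frac12W)(V+W)$.
\end{proof}

For $g=ds^2+a(s)^2g_{S^3}$ and $\phi=\varphi(s)$, problem $(P)$ reads
\begin{equation}\label{ode}
(a^3\dot\varphi)^{\cdot}=V'a^3,\qquad \ddot a=-\tfrac13(\dot\varphi^2+V)a,\qquad \dot a^2+\tfrac13a^2\bigl(V-\tfrac12\dot\varphi^2\bigr)=1.
\end{equation}
We recall that for each $\tau$ there is exactly one local solution with $a>0$ for $s>0$ and $(a,\varphi,\dot\varphi)\to(0,\tau,0)$ as $s\to0$. It depends continuously on $\tau$ and defines a smooth solution of $(P)$ near the pole $s=0$. We need a relaxed version of \eqref{ode}.

\begin{defi}
A \emph{profile} is a pair $a\in C([0,L])$, $\varphi\in C^1([0,L])$ with $a,\dot\varphi>0$ on $(0,L)$, $\dot\varphi(0)=\dot\varphi(L)=0$ and $t_-<\varphi(0)<t_0<\varphi(L)<t_+$, such that
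\begin{equation}\label{profile}
(a^3\dot\varphi)^{\cdot}=V'(\varphi)a^3,\qquad \ddot a\le-\tfrac13\bigl(\dot\varphi^2+V(\varphi)\bigr)a
\end{equation}
in the sense of distributions on $(0,L)$.
\end{defi}

For a profile, $a$ is strictly concave. Let $s_m\in[0,L]$ be its maximum point, and put
\[
w=\dot\varphi^2,\qquad U=V-\tfrac12w,\qquad p=|\dot a|,\qquad k=p^2+\tfrac13a^2U.
\]
By \eqref{profile}, $\dot U=3w\dot a/a$. Hence $U$ increases up to $U_m:=U(s_m)$ and then decreases, so that
\begin{equation}\label{Upos}
U\ge\min V>0.
\end{equation}
We also define, almost everywhere,
\[
e=-\frac{\ddot a}{a}-\frac{w+V}3\ge0,\qquad \Psi=3(\sqrt k-p)^2(2\sqrt k+p)=3(2k^{3/2}-3kp+p^3).
\]
Coleman--De Luccia instantons are profiles with $e=0$ and $k=1$.

Next we write the functional of \cite{E} in parametric form. Extend $V$ to $\R$ by constants. For $(t,y)\in\R\times(0,\infty)$ and $(\xi,\eta)\in\R^2$ let $c=6y^2(V(t)y-1)^+$, $D=\sqrt{\eta^2+c\xi^2}$ and
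\begin{equation}\label{F}
F(t,y;\xi,\eta):=\max_{|x|\le1}\Bigl[(3x-x^3)\eta+(1-x^2)^{3/2}\sqrt c\,|\xi|\Bigr].
\end{equation}
If $D>0$, the maximum is attained at $x=\eta/D$ and equals $D+\eta^2/D$. The function $F$ is continuous, it is convex in $(\xi,\eta)$, and $F\ge2|\eta|$ with equality if $c\xi=0$.

A Lipschitz curve $\gamma=(t,y):[0,1]\to\R\times(0,\infty)$ is \emph{admissible} if its endpoints lie on the graph of $1/V$ over $I$ and $t(0)\le t_0\le t(1)$. We put
\[
\cA(\gamma):=6y(0)+6y(1)-3\int_\gamma F.
\]
Since $F\ge2|\eta|$, we have $\cA(\gamma)\le12\min_\gamma y$. Prolonging $\gamma$ along the graph of $1/V$ to $t=t_\pm$ does not change $\cA(\gamma)$. After reparametrization, each profile defines the admissible curve $\gamma=(\varphi,1/U)$.

\begin{lemma}\label{identities}
For a profile, let $G=F-2|\dot y|$ along $\gamma=(\varphi,1/U)$. Then $G>0$ a.e. and
\begin{equation}\label{AG}
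\cA(\gamma)=\frac{12}{U_m}-3\int_0^LG\,ds.
\end{equation}
Almost everywhere on $(0,s_m)$ we have $\dot k=-2ape$ and
\begin{align}
\dot\Psi&=U(V+w)a^3+9ae(\sqrt k-p)^2,\label{Psi1}\\
(\Psi/U)^{\cdot}&=Va^3+3k^{3/2}G+9ae(\sqrt k-p)^2/U.\label{Psi2}
\end{align}
The same formulas hold on $(s_m,L)$ with $s$ reversed.
\end{lemma}

\begin{proof}
Along $\gamma$ we have $c=3w/U^3$, $|\dot y|=3wp/(aU^2)$ and $D=3w\sqrt k/(aU^2)$. Since $3(k-p^2)=a^2U$, it follows that
\[
G=\frac{(D-|\dot y|)^2}{D}=\frac{wa^3}{3\sqrt k(\sqrt k+p)^2}.
\]
The monotonicity properties of $U$ give \eqref{AG}. The formula for $\dot k$ follows from $\dot U=3wp/a$. Inserting it in $\dot\Psi=9(\sqrt k-p)\dot k-9(k-p^2)\dot p$ yields \eqref{Psi1}. Finally,
\[
\frac{\Psi\dot U}{U^2}=wa^3\,\frac{p(2\sqrt k+p)}{(\sqrt k+p)^2}=wa^3-3k^{3/2}G,
\]
which gives \eqref{Psi2}.
\end{proof}

For a Coleman--De Luccia instanton, $\Psi=0$ at the poles and $\Psi(s_m)=6$. Integrating \eqref{Psi2}, we recover the formula $S=-2\pi^2\cA(\gamma)$ of \cite{E}. It also holds for the Hawking--Moss instanton, with the constant curve $(t_0,1/V(t_0))$.

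\begin{prop}\label{var}
The functional $\cA$ attains its maximum at the curve of a standard instanton. In particular $S_*$ is attained, and $\max\cA=12/\Lambda$.
\end{prop}

\begin{proof}
We may assume that $\sup\cA>12/V(t_0)$. Take a maximizing sequence with endpoints over $t_\pm$. Replace $t(\theta)$ by $\min\{t_+,\max_{[0,\theta]}t\}$. This does not increase $\int F$, because almost everywhere either $(t,\dot t)$ is unchanged or the new $\dot t$ vanishes. The curves now have bounded Euclidean length, and eventually $y>1/V(t_0)$ on them. The Arzel\`a--Ascoli theorem and Tonelli's semicontinuity theorem yield a maximizer. On it, $t$ is nondecreasing and $y>1/V(t_0)$.

The maximizer meets the line $t=t_0$ inside the open set $\{c>0\}$. Let $\gamma$ be the maximal subarc in $\{c>0\}$ through such a point. Its endpoints lie on the graph of $1/V$, over points $t_1<t_0<t_2$. Since $F\ge2|\eta|$, the arc $\gamma$ is itself a maximizer. Parametrized by arclength, it satisfies the Euler--Lagrange equations $(F_\xi)^{\cdot}=F_t$, $(F_\eta)^{\cdot}=F_y$ in the weak sense. With $x=\eta/D$ we have
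\[
F_\xi=\sqrt c\,(1-x^2)^{3/2},\qquad F_\eta=3x-x^3,\qquad F_t=\frac{c_t\xi}{2c}F_\xi,\qquad F_y=\frac{c_y\xi}{2c}F_\xi.
\]
The first equation is linear in $F_\xi$, and $\gamma$ is not vertical. So $F_\xi>0$ throughout, and $\gamma$ is a smooth graph over $(t_1,t_2)$ with $|x|<1$.

Put $w=2(V-1/y)$ and $a=\sqrt{3y(1-x^2)}$, and parametrize $\gamma$ by $ds=dt/\sqrt w$, writing $t=\varphi(s)$. Then
\[
F_\xi=\tfrac13a^3\dot\varphi,\qquad \frac{c_t}{2c}=\frac{V'}w,\qquad F_y=\frac{(V+w)a^3}{3y}.
\]
The first Euler--Lagrange equation becomes $(a^3\dot\varphi)^{\cdot}=V'a^3$, whence $(1/y)^{\cdot}=3w\dot a/a$. The definition of $x$ gives $(1/y)^{\cdot}=-3wx/a$, so $x=-\dot a$. The second equation now reads $\ddot a=-\frac13(w+V)a$. Thus \eqref{ode} holds. By Sturm comparison, $s$ ranges over a bounded interval $(0,L)$, and $\dot\varphi\to0$ at both ends.

It remains to show that $a(0)=a(L)=0$. Suppose that $a(0)>0$. Then \eqref{ode} is regular at $s=0$, and $x_0:=-\dot a(0)\in(-1,1)$. Uniqueness for the initial value problem shows that $t_1\ne t_-$. Hence $V'(t_1)>0$, and $c$ is comparable to $t-t_1$ near $t_1$.

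Replace $y(t)$ by $y(t)+\delta\chi(t)$ with $\delta>0$, where $\chi\ge0$ is smooth, equals $1$ near $t_1$ and vanishes near $t_2$. Join the new initial point horizontally to the graph of $1/V$. This segment contributes $O(\delta^{3/2})$ to $\int F$. On the rest of the curve we may differentiate under the integral, since $0\le F_y\le C(t-t_1)^{-1/2}|\xi|$ near $t_1$. By the Euler--Lagrange equation, $\cA$ changes by
\[
\bigl(6+3(3x_0-x_0^3)\bigr)\delta+o(\delta)>0.
\]
This is a contradiction. The other end is treated in the same way, so $\gamma$ comes from a Coleman--De Luccia instanton.
\end{proof}

The bounds \eqref{Lbound} follow. The constant curve gives $\Lambda\le V(t_0)$. A prolonged curve has $\min y\le1/V_f$, so $\Lambda\ge V_f$. The last bound is obtained from the horizontal curve $y=1/V_f$, a test function also used in \cite{E}.

\section{The one-dimensional problem associated with an instanton}\label{oned}

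Fix an instanton with nonconstant $\phi$, and define
\[
w(t):=\max\{W(x):\phi(x)=t\}\qquad\text{for $t\in[\alpha,\beta]$.}
\]

\begin{prop}\label{envelope}
The function $w$ is continuous and vanishes at $\alpha$ and $\beta$. In $(\alpha,\beta)$ it is positive and locally semiconvex, and $h:=(V'-\frac12w')/(3\sqrt w)$ satisfies
\begin{equation}\label{ray}
h'\le-\frac{h^2+\frac13(w+V)}{\sqrt w}
\end{equation}
in the sense of distributions. There is a profile with $\varphi(0)=\alpha$, $\varphi(L)=\beta$, $\dot\varphi^2=w(\varphi)$ and $\dot a/a=h(\varphi)$.
\end{prop}

\begin{proof}
By compactness $w$ is upper semicontinuous, and clearly $w(\alpha)=w(\beta)=0$. If $\alpha<t\le t_0$, then $\phi$ is subharmonic in $\{\phi<t\}$. Hopf's lemma, applied in a small ball touching the boundary of this set from inside, gives $w(t)>0$. For $t_0\le t<\beta$ we use $\{\phi>t\}$ instead.

Let $t_1\in(\alpha,\beta)$, and let $x_1$ be a point where $w(t_1)$ is attained. Let $x(t)$ be the integral curve of $\nabla\phi/W$ with $x(t_1)=x_1$, and put $z(t)=W(x(t))$. Then $z\le w$ near $t_1$, with equality at $t_1$. Hence $w$ is also lower semicontinuous. For $t_1$ in a compact subinterval, the functions $z$ are defined on intervals of uniform size and have uniformly bounded second derivatives. So $w$ is locally semiconvex.

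Near $x_1$, let $A$ and $H$ be the second fundamental form and the mean curvature of the level sets $\Sigma_t$ of $\phi$ with respect to $\nu=\nabla\phi/|\nabla\phi|$. The equation for $\phi$ gives $H=(V'-\frac12z')/\sqrt z$ along $x(t)$. The level sets move with normal speed $N=W^{-1/2}$, so
\[
\frac{dH}{dt}=-\Delta_{\Sigma_t}N-\bigl(|A|^2+\Ric(\nu,\nu)\bigr)N.
\]
Here $\Ric(\nu,\nu)=W+V$ and $|A|^2\ge H^2/3$. Moreover $N|_{\Sigma_{t_1}}$ has a minimum at $x_1$. Therefore $dH/dt\le-(\frac13H^2+z+V)/\sqrt z$ at $t_1$. For almost every $t_1$ the function $w$ is twice differentiable at $t_1$, and then $w'=z'$ and $w''\ge z''$ there. So \eqref{ray} holds almost everywhere. The singular part of $w''$ is nonnegative, so \eqref{ray} holds for distributions.

Define $\varphi$ by $\dot\varphi=\sqrt{w(\varphi)}$ on a maximal interval where $\alpha<\varphi<\beta$, and let $a=\exp\int h(\varphi)\,ds$. The definition of $h$ and \eqref{ray} give \eqref{profile}. By Sturm comparison the interval is bounded, and the positive concave function $a$ extends continuously to its ends.
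\end{proof}

The next inequality concerns the function
\[
\cL(t,z):=\bigl(V(t)-\tfrac12z\bigr)\bigl(V(t)+z\bigr)-\Lambda V(t).
\]

\begin{prop}\label{oneD}
Every profile satisfies $J:=\int_0^L\cL(\varphi,w)a^3\,ds\ge0$. If $J=0$ and the profile is smooth in $(0,L)$, then $e\equiv0$ and $a(0)=a(L)=0$.
\end{prop}

\begin{proof}
Let $\lambda=\max\{\Lambda,U_m\}$, $k_m=\frac13a(s_m)^2U_m$ and $\Theta=(1-\lambda/U)\Psi\le0$. Suppose first that $s_m>0$. On $(0,s_m)$, Lemma~\ref{identities} gives almost everywhere
\[
\dot\Theta=\bigl[U(V+w)-\lambda V\bigr]a^3-3\lambda k^{3/2}G-9\Bigl(\frac\lambda U-1\Bigr)ae(\sqrt k-p)^2.
\]
Regard $k$ and $\Theta$ as functions of $(a,U,p)$. Both are nondecreasing in $p$, because $\partial_p\Psi=-9(\sqrt k-p)^2$. On $(0,s_m)$, the functions $a$ and $U$ are locally Lipschitz and $p$ is nonincreasing. Hence the singular parts of $dk$ and $d\Theta$ are nonpositive. In particular $k$ is nonincreasing, so $k\ge k_m$. Moreover $\Theta(s_m-)$ is at least the value $6k_m^{3/2}(1-\lambda/U_m)$ which corresponds to $p=0$. Integration yields
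\begin{equation}\label{half}
\int_0^{s_m}\bigl[U(V+w)-\lambda V\bigr]a^3\,ds\ge k_m^{3/2}\Bigl(6-\frac{6\lambda}{U_m}+3\lambda\int_0^{s_m}G\,ds\Bigr)+\rho,
\end{equation}
where
\[
\rho=\liminf_{s\to0}|\Theta(s)|+9\int_0^{s_m}\Bigl(\frac\lambda U-1\Bigr)ae(\sqrt k-p)^2\,ds\ge0.
\]
If $s_m=0$, then \eqref{half} holds with $\rho=6k_m^{3/2}(\lambda/U_m-1)\ge0$. We add the corresponding inequality on $(s_m,L)$, with remainder $\rho'\ge0$. By \eqref{AG} and $\lambda\ge\Lambda$,
\[
J\ge k_m^{3/2}\bigl(12-\lambda\cA(\gamma)\bigr)+\rho+\rho'.
\]
Now $\cA(\gamma)\le12/\Lambda$ by Proposition~\ref{var}, and $\cA(\gamma)<12/U_m$ by \eqref{AG}. Hence $J\ge0$.

If $J=0$, then $\lambda>U_m$ and $\rho=\rho'=0$. So $0<s_m<L$, $e=0$, and $\liminf\Psi=0$ at both ends. For a smooth profile, $k$ is then constant. Since $\sqrt k-p\ge a^2U/(6\sqrt k)$, we conclude that $a(0)=a(L)=0$.
\end{proof}

\section{Proof of the main result}\label{proof}

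We now prove Theorem~\ref{main}. Assume $(V1)$ and $(V2)$, and fix an instanton with nonconstant $\phi$. Let $w$ and $(a,\varphi)$ be given by Proposition~\ref{envelope}. The aim is to transfer the inequality $J\ge0$ from the profile to $M$.

Let $\varphi(s_0)=t_0$ and $\Phi=a^3\dot\varphi$, so that $\dot\Phi=V'a^3$ and $\Phi(0)=\Phi(L)=0$. Define $\kappa$ on $(\alpha,\beta)\setminus\{t_0\}$ by
\[
\kappa(\varphi(s))\,\Phi(s)=\begin{cases}\phantom{-}\int_0^s\cL(\varphi,w)a^3&\text{for $s<s_0$,}\\[2pt] -\int_s^L\cL(\varphi,w)a^3&\text{for $s>s_0$.}\end{cases}
\]
Then $\kappa$ is $C^1$ up to $t_0$ on either side, and
\begin{equation}\label{kappa}
\kappa'w+\kappa V'=\cL(t,w).
\end{equation}
Since $V'(\alpha),V'(\beta)\neq0$, l'H\^opital's rule extends $\kappa$ continuously to $\alpha$ and $\beta$, with $\kappa V'=\cL(t,0)$ there. By Proposition~\ref{oneD},
\[
j:=\kappa(t_0-)-\kappa(t_0+)=J/\Phi(s_0)\ge0.
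\]

\noindent{\em Claim 1: $\kappa V'\le\cL(t,0)$ on $(\alpha,\beta)\setminus\{t_0\}$.}\\[0.1cm]
Let $q=V(\Lambda-V)/V'$, so that $\cL(t,0)=-qV'$. We compute
\[
q'+\frac V2=-\frac{V}{2V'^2}\Bigl[V'^2+2(\Lambda-V)\Bigl(V''-\frac{V'^2}V\Bigr)\Bigr],
\]
which is nonpositive by $(V2)$. Hence, for $s\neq s_0$,
\[
\bigl((q+\kappa)\Phi\bigr)^{\cdot}=\bigl(q'w-\cL(\varphi,0)+\cL(\varphi,w)\bigr)a^3=\Bigl(q'+\frac V2-\frac w2\Bigr)wa^3\le0.
\]
The function $(q+\kappa)\Phi$ vanishes at $0$ and at $L$. So $q+\kappa\le0$ on $(\alpha,t_0)$ and $q+\kappa\ge0$ on $(t_0,\beta)$. In both cases $(q+\kappa)V'\le0$, as claimed.\\[0.1cm]
{\em Claim 2: We have}
\begin{equation}\label{key}
\int_M\cL(\phi,W)\ge\frac12\int_MW\bigl(w(\phi)-W\bigr)+j\int_{\{\phi>t_0\}}|V'(\phi)|.
\end{equation}
Let $t\in(\alpha,\beta)\setminus\{t_0\}$ and $0\le z\le w(t)$. Since $\cL$ is quadratic in $z$ with leading coefficient $-\frac12$, \eqref{kappa} and Claim 1 give
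\[
\cL(t,z)-\kappa'z-\kappa V'=\tfrac12z(w-z)+\Bigl(1-\frac zw\Bigr)\bigl(\cL(t,0)-\kappa V'\bigr)\ge\tfrac12z(w-z).
\]
On the level sets $\phi\in\{\alpha,t_0,\beta\}$ we have $W=0$ almost everywhere, and there we read $\kappa'W$ as $0$. Since $\cL(t_0,0)\ge0$ by \eqref{Lbound}, we obtain
\begin{equation}\label{pointwise}
\cL(\phi,W)\ge\kappa'(\phi)W+\kappa(\phi)V'(\phi)+\tfrac12W\bigl(w(\phi)-W\bigr)\qquad\text{a.e. on $M$.}
\end{equation}
The function $\tilde\kappa=\kappa+j1_{\{t>t_0\}}$ is continuous on $[\alpha,\beta]$ and locally Lipschitz inside, and $|\tilde\kappa'|w$ is bounded by \eqref{kappa}. We test $\Delta\phi=V'(\phi)$ with $\tilde\kappa(\phi_\delta)$, where $\phi_\delta$ is $\phi$ truncated at $\alpha+\delta$ and $\beta-\delta$. Letting $\delta\to0$ gives $\int_M(\tilde\kappa'W+\tilde\kappa V')=0$. Thus
\[
\int_M(\kappa'W+\kappa V')=j\int_{\{\phi>t_0\}}|V'(\phi)|,
\]
and \eqref{key} follows from \eqref{pointwise}.\\[0.1cm]
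By Lemma~\ref{gursky} and \eqref{key}, we have $24\pi^2+\Lambda S\ge\int_M\cL(\phi,W)\ge0$. This is the inequality $S\ge S_*$.\\[0.1cm]
{\em Claim 3: If $S=S_*$, then the instanton is of Coleman--De Luccia type.}\\[0.1cm]
In this case both terms on the right of \eqref{key} vanish. So $J=0$, and $W\in\{0,w(\phi)\}$ at every point. If $t\in(\alpha,\beta)$, then $W$ vanishes identically near each point of $\{\phi=t,\ W=0\}$. This set is therefore open and closed in $M$, hence empty. Thus $W=w(\phi)$ on $M$.

In particular the profile is smooth, and $s=\varphi^{-1}(\phi)$ has unit gradient on $\{\alpha<\phi<\beta\}$. Proposition~\ref{oneD} gives $e\equiv0$ and $a(0)=a(L)=0$. The level sets have mean curvature $H=3\dot a/a$, and the Riccati equation $\dot H=-|A|^2-w-V$ shows that $|A|^2-\frac13H^2=3e=0$. Consequently
\[
\{\alpha<\phi<\beta\}=(0,L)\times\Sigma,\qquad g=ds^2+a(s)^2g_\Sigma.
\]
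The tangential part of $(P)$ gives $\Ric_\Sigma=2k\,g_\Sigma$. So the three-manifold $\Sigma$ has constant curvature $k>0$, and we rescale $a$ so that $k=1$.

Let $\Sigma'$ be a component of $\Sigma$. As $a$ vanishes at both ends, the boundary of $(0,L)\times\Sigma'$ in $M$ consists of two points. Their complement is connected, so it equals $(0,L)\times\Sigma'$. Then $s$ is the distance from one of the two points, and $\Sigma'$ is diffeomorphic to a small geodesic sphere. Hence $\Sigma$ is the round $S^3$. This proves Claim 3 and Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{examples}]
Let $P_\lambda$ denote the left hand side of $(V2)$ with $\lambda$ in place of $\Lambda$. In (i) and (ii) it suffices by \eqref{Lbound} to check that $P_{V_0},P_{V_0+b}\ge0$.

(i) With $z=\cos^2(t/f)$ we find
\[
f^2P_{V_0}=4b^2z^2\Bigl(1+\frac{2b(1-z)}V\Bigr),\qquad f^2P_{V_0+b}=4b^2(1-z)^2\,\frac{V_0-bz}{V}.
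\]
Both are nonnegative if $b\le V_0$.

(ii) We have $P_{V_0}\ge V'^2-2(V-V_0)V''\ge0$, because $\sqrt{V-V_0}$ is concave. With $x=t/f$,
\[
f^2P_{V_0+b}=\frac{8b^2x^4}{V}\bigl[(3-x^2)V_0-b(1-x^2)^2(5-3x^2)\bigr],
\]
which is nonnegative if $b\le\frac35V_0$.

(iii) First consider any quartic double well. Where $V''>0$, it increases towards the adjacent minimum $t_\pm$, so that $V'^2\ge2V''\,(V-V(t_\pm))$. Since $\Lambda\ge V(t_\pm)$, it follows that $P_\Lambda\ge0$ on $\{V\ge\Lambda\}$. Also $P_\Lambda\ge0$ wherever $V\le\Lambda\le\frac32V$ and $V''\ge0$. This proves the last assertions of Remark~\ref{rem}.

In the present case $V_f=V_0$ and $Q\le(1-x^2)^2$, so \eqref{Lbound} gives
\[
1-\frac{V_0}\Lambda\le\frac f3\sqrt{\frac{6b}{V_0}}\le\frac13\sqrt{\frac67}\,\frac b{V_0}\le\frac{b}{3V_0+b}.
\]
Hence $\Lambda\le V_0+b/3\le V(0)$. Since $Q'=4(x^2-1)(x+\tau)$, the set $\{V\le\Lambda\}$ lies in $\{x\le-\tau\}\cup\{x\ge0\}$. In the interior of this set,
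\[
-\frac{V'''}{V'}=\frac{6(x+\tau/3)}{f^2(1-x^2)(x+\tau)}\ge\frac2{f^2}.
\]
Moreover $V''\ge-49b/(12f^2)$, $V\ge26b/3$ and $\Lambda\le\frac32V$ on $I$.

On each component of $\{V\le\Lambda\}$ write $V'^2=\Gamma(V)$. Then $\Gamma'=2V''$ and $\Gamma''=2V'''/V'\le-4/f^2$. For $u\le\Lambda$ it follows that
\[
\Gamma(u)+(\Lambda-u)\Gamma'(u)\ge\Gamma(\Lambda)+\frac2{f^2}(\Lambda-u)^2,\qquad \Gamma(u)\le\Gamma(\Lambda)+\frac{49b}{6f^2}(\Lambda-u).
\]
Therefore
\[
P_\Lambda\ge\Gamma(\Lambda)\Bigl(3-\frac{2\Lambda}V\Bigr)+\Bigl(2-\frac{49b}{3V}\Bigr)\frac{(\Lambda-V)^2}{f^2}\ge0.\qedhere
\]
\end{proof}

\section{Proofs of the variant results}\label{variants}

We begin with Theorem~\ref{none}. It combines Proposition~\ref{envelope} with Coleman's overshooting argument \cite{C}.

\begin{proof}[Proof of Theorem~\ref{none}]
Suppose that there is a nonconstant instanton, with $w$ and $h$ as in Proposition~\ref{envelope}, but no Coleman--De Luccia instanton. Here we extend $V$ smoothly beyond $I$. For $\tau\in(t_-,t_0)$ let $(a,\varphi)$ be the solution of \eqref{ode} which starts at a pole with $\varphi(0)=\tau$. Let $(0,L)$ be the maximal interval on which $a>0$, $\dot\varphi>0$ and $\varphi<t_+$. It is bounded by Sturm comparison.

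We first show that $a(L)>0$. By \eqref{ode} we have $|\dot a|\le1+a\dot\varphi$, and $\dot\varphi$ is integrable. If $a(L)=0$, Gronwall's lemma gives $a\le C(L-s)$. The limit of $a^3\dot\varphi$ at $L$ must then be zero, again because $\dot\varphi$ is integrable. Hence $\dot\varphi=-a^{-3}\int_s^LV'a^3=O(L-s)$, and we have a Coleman--De Luccia instanton, contrary to our assumption.

So the solution is regular at $L$. By uniqueness for the initial value problem, there are two possibilities. Either it \emph{overshoots}, that is, $\varphi(L)=t_+$ and $\dot\varphi(L)>0$. Or $\dot\varphi(L)=0$, $\varphi(L)\in(t_0,t_+)$ and $\ddot\varphi(L)<0$. Both conditions are open in $\tau$.

As $\tau\to t_-$, the solution converges to the round one with $\varphi\equiv t_-$, locally uniformly away from the second pole. So for each $\delta>0$ and $\tau$ close to $t_-$, there is $s_1<L$ with $a(s_1)\le\delta$, $\dot a(s_1)\le-\frac12$ and $\varphi(s_1)\le\frac12(t_-+\alpha)$. By concavity, $L-s_1\le2\delta$. Hence $\dot\varphi\ge(\alpha-t_-)/(4\delta)$ at some time after $s_1$ and before $\varphi$ reaches $\alpha$. From then on $\dot\varphi^2-2V$ increases. For small $\delta$ the solution therefore overshoots, and $\dot\varphi^2>\max w$ while $\varphi\in[\alpha,t_+]$. By connectedness, the solution overshoots for every $\tau$.

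Write $w_\tau=\dot\varphi^2$ and $h_\tau=\dot a/a$ as functions of $t=\varphi\in(\tau,t_+]$. They satisfy \eqref{ray} with equality. Now \eqref{ray} has the form $w''\ge\mathcal Q(t,w,w')$, with $\mathcal Q$ smooth for $w>0$. So if $\tau\le\alpha$ and $w\le w_\tau$, the strong maximum principle and $w(\beta)=0<w_\tau(\beta)$ give $w<w_\tau$ on $(\alpha,\beta)$. Increasing $\tau$ from $t_-$ to $\alpha$, we conclude that
\begin{equation}\label{strict}
w<w_\alpha\qquad\text{on $(\alpha,\beta)$.}
\end{equation}
Take $t_1$ so close to $\alpha$ that $w_\alpha\le V$ and $h_\alpha>0$ on $(\alpha,t_1]$. Suppose that $h(t_1)>h_\alpha(t_1)$. Then $r=1/h$ is positive on $(\alpha,t_1]$, since $h$ decreases. The function $z\mapsto(z+V)/\sqrt z$ decreases for $z\le V$. So with $r_\alpha=1/h_\alpha$, \eqref{ray} and \eqref{strict} give
\[
(r_\alpha-r)'\le\frac{w_\alpha+V}{3\sqrt{w_\alpha}}\,(r_\alpha^2-r^2).
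\]
The coefficient is integrable near $\alpha$. By Gronwall's lemma, $r_\alpha-r$ has a positive lower bound on $(\alpha,t_1]$. This is impossible, because $r_\alpha\to0$ as $t\to\alpha$.

Hence $h\le h_\alpha$ almost everywhere near $\alpha$. There $w'=2V'-6h\sqrt w\ge w_\alpha'$, so $w\ge w_\alpha$. This contradicts \eqref{strict}.
\end{proof}

For Theorem~\ref{weak} we need a lemma on the unit sphere $(S^4,g_0)$ in $\R^5$. Its proof uses monotone gradient flows as in \cite{Ma} and polarization as in \cite{BWW}. Let $\cN$ be the set of solutions $\psi:S^4\to I$ of $\Delta\psi=v'(\psi)$ other than $t_\pm$. Each of them takes the value $t_0$, so $\cN$ is compact in $C^2$. Put
\[
E(\psi)=\int_{S^4}\Bigl(\tfrac12|\nabla\psi|^2+v(\psi)\Bigr),\qquad E_*=\min_{\cN}E.
\]

\begin{lemma}\label{sphere}
If $\psi\in\cN$ and $E(\psi)=E_*$, then one of the following holds.
\begin{enumerate}
\item[(a)] $\psi\equiv t_0$ and $v''(t_0)\ge-4$.
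\item[(b)] $\psi$ depends only on the distance $s$ from a point, and $\dot\psi/\sin s$ has a positive lower bound.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the flow $\partial_\theta u=\Delta u-v'(u)$ on Lipschitz functions $S^4\to I$, with the uniform topology. The initial data whose trajectory is eventually $>t_0$ everywhere form an open set. So do those whose trajectory is eventually $<t_0$, and the two sets are disjoint. Any other trajectory accumulates at $\cN$. Since $E$ decreases strictly along nonstationary trajectories, we obtain:
\begin{enumerate}
\item[$(\dagger)$] Every path from a function $<t_0$ to a function $>t_0$ contains some $u$ with $E(u)\ge E_*$, and this $u$ lies in $\cN$ if $E(u)=E_*$.
\end{enumerate}
Suppose that $\psi\equiv t_0$ and $v''(t_0)<-4$. Let $\chi$ be a cutoff function with small support and $\chi(t_0)=1$. For small $\delta$ we have $E<E(t_0)$ on the path $t+\delta\chi(t)x_5$, $t\in I$. This contradicts $(\dagger)$.

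Let $\psi$ be nonconstant. Some rotational derivative of $\psi$ is a sign-changing element of the kernel of $-\Delta+v''(\psi)$. So the first eigenvalue of this operator is negative, and the same is true for every nonconstant solution. Let $e_1>0$ be a first eigenfunction. For small $\delta$ we have $E(\psi+\mu e_1)<E_*$ for $0<|\mu|\le\delta$, and $\psi+\delta e_1$ is a strict subsolution.

The trajectory $u$ of $\psi+\delta e_1$ increases to a solution $\bar u$. The first eigenvalue of $-\Delta+v''(\bar u)$ is nonnegative. Otherwise the integral of $\partial_\theta u$ against the first eigenfunction would grow exponentially. So $\bar u$ is a constant larger than $\max\psi>t_0$. Treating $\psi-\delta e_1$ in the same way, we obtain a path as in $(\dagger)$ on which $E<E_*$ except at $\psi$.

Let $B$ be an open hemisphere and $\sigma$ the reflection in $\partial B$. Let $u^B$ be equal to $\max\{u,u\circ\sigma\}$ on $B$ and to $\min\{u,u\circ\sigma\}$ elsewhere. The map $u\mapsto u^B$ is continuous and preserves $E$. Applying $(\dagger)$ to the image of our path, we find that $\psi^B\in\cN$.

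Fix a maximum point $x_*$ of $\psi$, and let $x_*\in B$. Then $\psi^B-\psi$ is a nonnegative solution of a linear equation in $B$ which vanishes at $x_*$. So it vanishes in $B$, that is, $\psi\ge\psi\circ\sigma$ in $B$. As this holds for all such $B$, the function $\psi$ is a nondecreasing function of the distance $s$ from $-x_*$. By uniqueness for the ordinary differential equation, $\dot\psi>0$ on $(0,\pi)$ and $\ddot\psi\neq0$ at the poles. This is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
By scaling the metric we may assume that $V_0=3$. Suppose that for some sequence $\eps=\eps_j\to0$ there are nonstandard instantons $(M_j,g_j,\sqrt\eps\,\psi_j)$ with $S\le S_*$. Then $\psi_j$ is nonconstant, and
\begin{equation}\label{scaled}
\Ric_{g_j}-3g_j=\eps\bigl(d\psi_j\otimes d\psi_j+v(\psi_j)g_j\bigr),\qquad \Delta_{g_j}\psi_j=v'(\psi_j).
\end{equation}

\noindent{\em Claim 1: Up to diffeomorphisms and a subsequence, $(g_j,\psi_j)\to(g_0,\psi)$ smoothly on $S^4$, where $\psi\in\cN$ and $E(\psi)=E_*$.}\\[0.1cm]
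By Proposition~\ref{envelope} and \eqref{Upos}, $|\nabla\psi_j|^2\le2(\max v-\min v)$. So $\Ric_{g_j}=3g_j+O(\eps)$. Since $S$ is at most the Hawking--Moss action, the volume of $M_j$ is at least $8\pi^2/3-O(\eps)$.

We apply Anderson's theorem \cite[Theorem 1.2]{A} after rescaling by factors tending to $1$. It states that closed four-manifolds with $3\le\Ric\le C$ whose volumes tend to $8\pi^2/3$ are eventually diffeomorphic to $S^4$, and that they subconverge to $g_0$ in $C^{1,\mu}$ for $\mu<1$. Elliptic regularity for \eqref{scaled} in harmonic coordinates gives smooth convergence. The limit $\psi$ takes the value $t_0$, so $\psi\in\cN$. Expanding the inequality of Lemma~\ref{gursky}, we get
\[
-S\le8\pi^2-\eps E(\psi)+o(\eps).
\]
It remains to show that $-S_*\ge8\pi^2-\eps E_*+O(\eps^2)$. If $E_*=E(t_0)$, this follows from the Hawking--Moss action. Otherwise let $\psi_*$ be a minimizer as in Lemma~\ref{sphere}(b), and put $u=v(\psi_*)-\frac12\dot\psi_*^2$, so that $\dot u=3\dot\psi_*^2\cot s$. For the admissible curve $\gamma=(\sqrt\eps\,\psi_*,(3+\eps u)^{-1})$ we obtain
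\[
\cA(\gamma)=4-\eps\Bigl[\frac23\bigl(u(0)+u(\pi)\bigr)+\int_0^\pi\dot\psi_*^2\,\frac{1+\cos^2s}{\sin s}\,ds\Bigr]+O(\eps^2).
\]
After an integration by parts, the bracket equals $\int_0^\pi(u+\dot\psi_*^2)\sin^3s\,ds=E_*/(2\pi^2)$. Proposition~\ref{var} now gives the required bound.\\[0.1cm]
{\em Claim 2: For large $j$, the pair $(g_j,\psi_j)$ is $O(4)$-invariant up to a diffeomorphism.}\\[0.1cm]
By the slice theorem \cite{Eb}, we may compose with diffeomorphisms tending to the identity so that $g_j-g_0$ is divergence free with respect to $g_0$. After a rotation we also have $\int\psi_jx_i\,dg_0=0$ for $i\le4$. We pass to a subsequence again. In case (b) of Lemma~\ref{sphere}, the axis of $\psi$ is then the $x_5$-axis.

Let $n\in\R^4\times\{0\}$ be a unit vector, and let $\sigma$ be the reflection in $n^\perp$. We consider the antisymmetric quantities
\[
T=g_j-\sigma^*g_j,\qquad \omega=\psi_j-\psi_j\circ\sigma.
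\]
All norms and operators below refer to $g_0$, and all constants are independent of $j$ and $n$. The tensor $T$ is divergence free. On such tensors, the linearization of $g\mapsto\Ric_g-3g$ at $g_0$ is
\[
\mathcal ET=\tfrac12\bigl(\nabla^*\nabla T+2T-2(\tr T)g_0-\nabla^2\tr T\bigr),\qquad \tr\mathcal ET=(-\Delta-3)\tr T.
\]
Since $3$ is not an eigenvalue of $-\Delta$ and $\nabla^*\nabla+2$ is invertible, $\|T\|_{H^2}\le C\|\mathcal ET\|_{L^2}$. Subtracting from \eqref{scaled} its reflection, we therefore find that
\begin{equation}\label{anti}
\|T\|_{H^2}\le C\eps\|\omega\|_{H^1},\qquad \|(-\Delta+v''(\psi))\omega\|_{L^2}\le C\|T\|_{H^1}+o(1)\|\omega\|_{H^2}.
\end{equation}
The function $\omega$ is odd under $\sigma$ and orthogonal to $x\cdot n$. On such functions $-\Delta+v''(\psi)$ is injective. In case (a) this follows from $v''(t_0)\ge-4$. In case (b), $(x\cdot n)\dot\psi/\sin s$ is a positive Dirichlet solution in the hemisphere $\{x\cdot n>0\}$. It therefore spans the odd kernel, and it is not orthogonal to $x\cdot n$.

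Thus $\|\omega\|_{H^2}\le C\|(-\Delta+v''(\psi))\omega\|_{L^2}$, and \eqref{anti} yields $\omega=0$ and $T=0$ for large $j$. The reflections $\sigma$ generate $O(4)$, so Claim 2 follows.\\[0.1cm]
Finally we show that the poles are the only critical points of $\psi_j$. In case (b) this follows from the $C^2$ convergence. In case (a), a subsequence of $(\psi_j-t_0)/\|\psi_j-t_0\|_\infty$ converges in $C^2$ to a nonzero $O(4)$-invariant solution of $\Delta u=v''(t_0)u$ which has a zero. Since $v''(t_0)\ge-4$, this forces $u=\pm x_5$, and the same conclusion follows. So for large $j$ the instanton is of Coleman--De Luccia type. This contradiction proves the theorem.
\end{proof}

\end{document}
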